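\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Phase Retrieval of Analytic Signals\\ from Three or Four Wavelet Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audio signals are often represented by the magnitude of their wavelet transform at a discrete set of scales. Mallat and Waldspurger proved that for Cauchy wavelets these data determine every analytic signal up to a global phase, and Waldspurger conjectured that the problem is well posed for generic wavelet families. We prove this conjecture, with genericity in the sense of Baire category and well-posedness in the sense of uniqueness and continuous dependence. For uniqueness, very few scales are needed. Three scales suffice for a generic admissible wavelet, four suffice for a generic smooth wavelet, and one never suffices. We also give a dense class of explicit wavelets for which finitely many scales suffice. It contains the Laguerre wavelet of degree $d$, for which any $4d+2$ scales can be used. No band limitation or other prior information on the signal is required.
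\end{abstract}

\section{Introduction}

In phase retrieval, a signal is to be identified from the magnitudes of linear measurements. In a finite-dimensional space, a generic measurement system of small redundancy does this for all signals at once: $2n-1$ generic vectors suffice in $\R^n$, and $4n-4$ suffice in $\C^n$ (\cite{BCE06, CEHV15}). The proofs count the dimension of the set of all pairs of signals, so they do not extend to infinite-dimensional spaces.

This paper concerns the infinite-dimensional problem that arises from the scalogram in audio processing. Write $\hat f(\xi)=\int_\R f(x)e^{-ix\xi}dx$, and let
\[
H^2=\{f\in L^2(\R):\ \hat f(\xi)=0 \ \text{for}\ \xi<0\}
\]
be the space of analytic signals. For a wavelet $\psi\in H^2$ and a scale $s>0$, set
\begin{equation}\label{W.def}
W_sf(x)=W_s^\psi f(x)=\frac1{2\pi}\int_0^\infty \hat f(\xi)\hat\psi(s\xi)e^{ix\xi}d\xi,\quad x\in\R.
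\end{equation}
We say that $\psi$ \emph{does phase retrieval from a set $S$ of scales} if any $f,g\in H^2$ with $|W_sf|=|W_sg|$ for all $s\in S$ satisfy $g=cf$ for some $|c|=1$. The problem posed by Mallat and Waldspurger \cite{MW15} has $S=\{a^j:j\in\Z\}$ with $a>1$. They solved it for the Cauchy wavelets $\hat\psi(\xi)=\xi^\beta e^{-\xi}$, possibly multiplied by a nonvanishing factor invariant under dilation by $a$, and they found that two scales suffice in that case. Waldspurger \cite{W17} conjectured that the problem is well posed for generic wavelet families, while remarking that a theory for general wavelets seemed out of reach.

Other results for discrete scales restrict the signal to be real-valued or bandlimited. Alaifari, Daubechies, Grohs and Thakur \cite{ADGT17} treated real-valued signals with exponential decay and real bandlimited wavelets. Alaifari, Bartolucci and Wellershoff treated real-valued bandlimited signals in \cite{ABW23}, as a partial answer to the conjecture. In \cite{ABW24} they recovered arbitrary real-valued signals with three wavelets derived from a Cauchy wavelet. Liu, Ning, Wu and Zhang \cite{LNWZ26} recovered bandlimited signals with a Morlet wavelet and a companion wavelet. For the continuous transform, in which all dilations are observed, F\"uhr \cite{F26} recently proved in every dimension that there are admissible wavelets doing phase retrieval. To our knowledge, the Cauchy wavelets have remained essentially the only wavelets known to determine all of $H^2$ from a discrete set of scales.

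Also related is the work of Chen, Cheng, Sun and Wang \cite{CCSW} on real-valued signals in a shift-invariant space. They showed that a signal fails to be determined by its magnitude exactly when it is separable, that is, when it splits into two nonzero parts whose product vanishes. They then recovered a nonseparable signal on short windows of its coefficients, each up to a sign, and used the overlap of the windows to sew the pieces together. We adapt their notion of separability to wavelets, and one step of our proof resembles their sewing. Our model wavelets $\psi_P\in H^2$ are given by
\begin{equation}\label{psiP.def}
\hat\psi_P(\xi)=\xi^\beta e^{-\xi}P(\xi),\quad \xi>0,
\end{equation}
where $\beta>0$ is fixed throughout and $P$ is a complex polynomial.

\subsection{Contribution}

Our main result is Theorem \ref{generic.thm}. For any four scales, the wavelets that do phase retrieval from them form a dense $G_\delta$ set in every Fr\'echet space of wavelets in which the family \eqref{psiP.def} is dense. In the Hilbert space of admissible wavelets, three scales from $\{a^j:j\in\Z\}$ already suffice. No wavelet does phase retrieval from one scale, see Example \ref{one.example}.

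Corollary \ref{stable.cor} adds the continuity of the reconstruction from the full family of scales $a^j$. This settles the conjecture of \cite{W17}, where we read ``generic'' as Baire generic and ``well posed'' as uniqueness with continuous dependence on the data. Theorem \ref{almostall.thm} gives a measure-theoretic version: four scales suffice for almost every polynomial $P$ of any fixed degree $d\ge15$.

The method also applies to explicit wavelets. By Theorem \ref{explicit.thm}, any $4d+2$ scales suffice for every polynomial $P$ of degree $d$ that satisfies a mild condition at the origin. The case $d=0$ is the two-scale theorem of \cite{MW15}.

All these results rest on Theorem \ref{criterion.thm}, which reduces phase retrieval in $H^2$ to a rank condition with four real parameters. For a separable signal, each scale contributes an unknown phase function. These functions must be compatible, because all scales see the same signal. We express compatibility by a linear system on overlapping windows of Taylor coefficients, and we continue it analytically into the lower half-plane, where the signal itself is not defined. Far from the real axis the system is close to one with constant coefficients, which remembers only two frequencies of the signal. This makes a dimension count possible again.

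The use of reflection in horizontal lines and of canonical factorization comes from \cite{MW15}. There the phase functions of the two scales are restrictions of a single meromorphic function, which is special to Cauchy wavelets. The compatibility system replaces that identity.

\subsection{Organization}

Section \ref{nonsep.section} introduces nonseparability for wavelet measurements and states the rank condition. Section \ref{explicit.section} verifies the condition for explicit wavelets, and Section \ref{generic.section} treats generic wavelets. Continuity of the reconstruction is the subject of Section \ref{stable.section}. The proofs are collected in the appendices.

\section{Nonseparability at finitely many scales}\label{nonsep.section}

From now on, $S=\{s_1,\ldots,s_K\}$ is a set of $K$ distinct positive scales. For complex measurements, the vanishing product in \cite{CCSW} is replaced by a vanishing cross term, cf. \cite{CCS22}.

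\begin{definition}
A signal $f\in H^2$ is separable for the wavelet $\psi$ and the scales $S$ if $f=p+iq$, where $p,q\in H^2$ are linearly independent over $\R$ and
\begin{equation}\label{separable.eq}
\im\big(W_sp\,\overline{W_sq}\big)=0\ \ \text{on}\ \R\ \ \text{for all}\ s\in S.
\end{equation}
\end{definition}

The polarization argument of \cite{CCSW} carries over directly.

\begin{proposition}\label{separable.pr}
A signal $f\in H^2$ is determined in $H^2$, up to a global phase, by $|W_sf|$, $s\in S$, if and only if it is nonseparable.
\end{proposition}

With a single scale, separable signals always exist.

\begin{example}\label{one.example}{\rm
Let $\psi\ne0$ and $S=\{s\}$. There are $\epsilon,\tau>0$ and a bounded set $E\subset(0,\infty)$ of positive measure such that $|\hat\psi(s\xi)|\ge\epsilon$ on $E\cup(E+\tau)$. Define $\hat f(\xi)=\chi_E(\xi)/\hat\psi(s\xi)$ and $\hat g(\xi)=\chi_{E+\tau}(\xi)/\hat\psi(s\xi)$. Then $W_sg(x)=e^{i\tau x}W_sf(x)$, while $g$ is not a multiple of $f$.
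}\end{example}

To motivate the rank condition, observe that the Fourier transform of $|W_sf|^2$ at $\eta\ge0$ is, for bounded $\hat\psi$,
\begin{equation}\label{lifted.eq}
\frac1{2\pi}\int_0^\infty \hat f(\xi+\eta)\overline{\hat f(\xi)}\ \hat\psi(s(\xi+\eta))\overline{\hat\psi(s\xi)}\,d\xi .
\end{equation}
When all scales are observed, one may try to recover the function $\hat f(\cdot+\eta)\overline{\hat f}$ from \eqref{lifted.eq} by linear inversion, cf. \cite{F26}. With $K$ scales only $K$ linear functionals of that function are known, so this approach is not available. We will ask much less of the kernel in \eqref{lifted.eq}, namely that it separates pairs of frequencies, but we will ask this for complex $\eta$ as well.

For the wavelet \eqref{psiP.def} and real $\xi$, set $\gamma_k(\xi)=e^{-2s_k\xi}\,\overline{P(s_k\xi)}$. Define the column vector ${\bf v}=(v_1,\ldots,v_K)^T$ by
\begin{equation}\label{v.def}
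v_k(\xi,\eta)=\gamma_k(\xi)P(s_k(\xi+\eta))\ \ \text{for}\ \eta\in\C,\qquad v_k(\xi,\infty)=\gamma_k(\xi).
\end{equation}

\begin{definition}
A triple $(\xi,\xi',\eta)$ with $\xi,\xi'\in[0,\infty)$ and $\eta\in\C\cup\{\infty\}$ is degenerate for $P$ and $S$ if the $K\times2$ matrix
\begin{equation}\label{V.def}
{\bf V}(\eta)=\begin{cases}
\big({\bf v}(\xi,\eta),\ {\bf v}(\xi',\eta)\big)&\text{if}\ \xi\ne\xi',\\
\big({\bf v}(\xi,\eta),\ \partial_\xi{\bf v}(\xi,\eta)\big)&\text{if}\ \xi=\xi'
\end{cases}
\end{equation}
has rank less than two. We denote by $E(P,S)$ the set of first components $\xi$ of all degenerate triples.
\end{definition}

The next theorem says that the spectrum of a part of a separable signal can only begin at a point of $E(P,S)$.

\begin{theorem}\label{criterion.thm}
Let $P$ be a nonzero polynomial. If $p,q\in H^2$ are linearly independent over $\R$ and satisfy \eqref{separable.eq} for the wavelet $\psi_P$, then
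\[
\min\supp\hat p\in E(P,S).
\]
In particular, if there is no degenerate triple, then every signal in $H^2$ is nonseparable and $\psi_P$ does phase retrieval from $S$.
\end{theorem}

The absence of degenerate triples plays the role of the full spark condition in \cite{CCSW}. It is a finite-dimensional condition on the generator and does not involve the signal.

\section{Phase retrieval with explicit wavelets}\label{explicit.section}

If the number of scales may grow with the degree of $P$, then degenerate triples can be excluded by counting zeros.

\begin{theorem}\label{explicit.thm}
Let $P$ be a polynomial of degree $d$ with $P(0)\ne0$, and suppose that $\kappa=P'(0)/P(0)$ satisfies
\begin{equation}\label{kappa.cond}
\re\kappa\ne1\quad\text{and}\quad\kappa\ne2.
\end{equation}
Then $\psi_P$ does phase retrieval from every set of $4d+2$ scales.
\end{theorem}

\begin{example}{\rm
Let $L_d^\alpha$, $\alpha>-1$, be the Laguerre polynomial of degree $d$. The Laguerre wavelets
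\[
\hat\psi(\xi)=\xi^\beta e^{-\xi}L_d^\alpha(2\xi),\quad\xi>0,
\]
include the eigenfunctions of the time-scale localization operators of Daubechies and Paul \cite{DP88}, which are used as higher-order Morse wavelets \cite{OW02}. Here $\kappa=-2d/(\alpha+1)\le0$, so any $4d+2$ scales determine every analytic signal up to a global phase.
}\end{example}

\section{Phase retrieval with generic wavelets}\label{generic.section}

For most polynomials the number of scales need not grow with the degree. Let ${\mathcal P}_d\cong\C^{d+1}$ be the space of polynomials of degree at most $d$, equipped with Lebesgue measure.

\begin{theorem}\label{almostall.thm}
Fix $S$ and $d\ge15$. The following statements hold for almost every $P\in{\mathcal P}_d$.
\begin{itemize}
\item[(i)] If $K=4$, then $E(P,S)$ is empty, and hence $\psi_P$ does phase retrieval from $S$.
\item[(ii)] If $K=3$, then $E(P,S)$ has measure zero and does not contain $0$.
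\end{itemize}
\end{theorem}

By a \emph{wavelet space} we mean a Fr\'echet space that is continuously embedded in $H^2$ and contains the wavelets \eqref{psiP.def} as a dense subspace.

\begin{example}{\rm
Let ${\mathcal A}$ be the Hilbert space of admissible analytic wavelets, with
\[
\|\psi\|_{\mathcal A}^2=\int_0^\infty|\hat\psi(\xi)|^2(1+\xi^{-1})d\xi.
\]
Let ${\mathcal S}_\beta$ be the space of smooth wavelets $\psi\in H^2$ with $\hat\psi(\xi)=\xi^\beta\varphi(\xi)$, $\xi>0$, for some Schwartz function $\varphi$. We give it the quotient topology from the Schwartz space. Both ${\mathcal A}$ and ${\mathcal S}_\beta$ are wavelet spaces. Indeed, in both cases a continuous linear functional is given by a tempered distribution supported in $[0,\infty)$ and acting on $\xi^{-\beta}\hat\psi$. If the functional annihilates every $\psi_P$, then all derivatives of the Laplace transform of that distribution vanish at the point $1$. Hence the functional is zero.
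}\end{example}

We can now state the main theorem.

\begin{theorem}\label{generic.thm}
\begin{itemize}
\item[(i)] Let $S$ consist of four scales. In every wavelet space, the wavelets that do phase retrieval from $S$ form a dense $G_\delta$ set.
\item[(ii)] Let $a>1$, and let $S$ consist of three scales from $\{a^j:j\in\Z\}$. The wavelets that do phase retrieval from $S$ form a dense $G_\delta$ set in ${\mathcal A}$.
\end{itemize}
\end{theorem}

\section{Continuity of the reconstruction}\label{stable.section}

Phase retrieval from a frame in an infinite-dimensional space is never uniformly stable (\cite{CCD16, AG17}). For Cauchy wavelets, the reconstruction was shown in \cite{MW15} to be continuous but not uniformly continuous. Continuity holds for generic wavelet families too.

\begin{corollary}\label{stable.cor}
Let $a>1$. Every wavelet $\psi$ in a dense $G_\delta$ subset of ${\mathcal S}_\beta$ has the following properties.
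\begin{itemize}
\item[(i)] The quantity $\big(\sum_{j\in\Z}\|W_{a^j}f\|_2^2\big)^{1/2}$ is an equivalent norm on $H^2$.
\item[(ii)] The wavelet $\psi$ does phase retrieval from any four of the scales $a^j$, $j\in\Z$.
\item[(iii)] If $f_n,f\in H^2$ and $\sum_{j\in\Z}\big\||W_{a^j}f_n|-|W_{a^j}f|\big\|_2^2\to0$, then $\min_{|c|=1}\|f_n-cf\|_2\to0$.
\end{itemize}
\end{corollary}

\section{Conclusions}

Recovery of every analytic signal from finitely many scales is not a peculiarity of the Cauchy wavelets. It holds with four scales for a generic element of any wavelet space, and with three scales for a generic admissible wavelet. Thus the least number of scales $a^j$ for a generic admissible wavelet is two or three.

We do not know whether two scales suffice generically. We also give no quantitative stability estimate and no reconstruction algorithm, and a generic theorem does not decide whether finitely many scales suffice for a prescribed wavelet outside the family \eqref{psiP.def}.

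\appendices

\section{Proof of Proposition \ref{separable.pr}}

Every pair $f,g\in H^2$ can be written uniquely as $f=p+iq$ and $g=p-iq$, with $p=(f+g)/2$ and $q=(f-g)/(2i)$. Since
\[
|W_sf|^2-|W_sg|^2=4\im\big(W_sp\,\overline{W_sq}\big),
\]
the two signals have the same measurements exactly when \eqref{separable.eq} holds. For real $\alpha$,
\[
e^{i\alpha}f-e^{-i\alpha}g=2i(p\sin\alpha+q\cos\alpha).
\]
Hence $g$ is a unimodular multiple of $f$ exactly when $p$ and $q$ are linearly dependent over $\R$. \qed

\section{Proof of Theorem \ref{criterion.thm}}

Let $d=\deg P$, $\xi=\min\supp\hat p$, $D=-i\,d/dz$ and $\C_+=\{\im z>0\}$. Each $W_s$ is injective on $H^2$, because $\hat\psi_P\ne0$ almost everywhere on $(0,\infty)$. If $q=\lambda p$ with $\lambda\in\C$, then \eqref{separable.eq} forces $\lambda$ to be real, which is excluded. So $p$ and $q$ are linearly independent over $\C$. The same is then true of the components of the holomorphic function
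\begin{equation}\label{u.def}
{\bf u}(z)=\begin{pmatrix}u_1(z)\\u_2(z)\end{pmatrix}=\frac1{2\pi}\int_0^\infty t^\beta\begin{pmatrix}\hat p(t)\\ \hat q(t)\end{pmatrix}e^{izt}dt,\quad z\in\C_+.
\end{equation}

The proof uses two lemmas. The first describes ${\bf u}$ far from the real axis.

\begin{lemma}\label{limit.lem}
There are $\xi'\ge0$, points $z_n\in\C_+$ with $\im z_n\to\infty$, and invertible $2\times2$ matrices ${\bf A}_n$ such that ${\bf A}_n{\bf u}(z_n+z)\to{\bf e}(z)$ uniformly on compact subsets of $\C$, where
\begin{equation}\label{e.def}
{\bf e}(z)=\begin{cases}(e^{i\xi z},\ e^{i\xi'z})^T&\text{if}\ \xi\ne\xi',\\
(e^{i\xi z},\ ize^{i\xi z})^T&\text{if}\ \xi=\xi'.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We recall the canonical factorization \cite[Chapter II]{G07}. A nonzero bounded holomorphic function $h$ on $\C_+$ has the form
\[
h(z)=Ce^{i\sigma z}B(z)\exp\Big(\frac i\pi\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\nu(t)\Big),
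\]
where $\sigma=\sigma(h)\ge0$, $B$ is a Blaschke product with zeros $w_j$, and $\nu$ is a positive measure. The measure $\mu=\nu/\pi+2\sum_j(\im w_j)\delta_{w_j}$ satisfies $\int(1+|w|)^{-2}d\mu(w)<\infty$. The exponent $\sigma(h)$ is the largest $\sigma$ for which $e^{-i\sigma z}h$ is bounded. If $h$ also belongs to $H^2$, then $\sigma(h)=\min\supp\hat h$ by the Paley--Wiener theorem.

Logarithmic differentiation gives
\[
\Delta_h(z):=\Big|\frac{h'(z)}{h(z)}-i\sigma(h)\Big|\le\int\frac{d\mu(w)}{|z-w||z-\bar w|}.
\]
Let $Q_Y=\{|\re z|<Y,\ Y<\im z<3Y\}$ and $\im w\ge0$. On $Q_Y$ we have $|z-\bar w|\ge(Y+|w|)/C$, and the mean of $|z-w|^{-1}$ over $Q_Y$ is at most $C/(Y+|w|)$, with an absolute constant $C$. Hence the mean of $\Delta_h$ over $Q_Y$ is at most
\begin{equation}\label{mean.eq}
C^2\int\frac{d\mu(w)}{(Y+|w|)^2}\to0\quad\text{as}\ Y\to\infty.
\end{equation}

Let $\omega=u_1u_2'-u_1'u_2$, which is not identically zero. We apply the above to the bounded functions $h_1=u_1(\cdot+i)$ and $h_2=\omega(\cdot+i)$. We have $\sigma(h_1)=\xi$. By \eqref{u.def}, the functions $e^{-i\xi z}u_1$, $e^{-i\xi z}u_1'$, $u_2$ and $u_2'$ are bounded for $\im z\ge1$. Therefore $\xi':=\sigma(h_2)-\xi\ge0$.

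Fix $n\ge3$. The square $Q_Y$ contains $\lfloor Y/n\rfloor^2$ disjoint discs of radius $n$. By \eqref{mean.eq}, for large $Y$ the integral of $\Delta_{h_1}+\Delta_{h_2}$ over one of them is less than $1/n$. Call its center $z_n-i$. If $h_1$ or $h_2$ had a zero in the concentric disc of radius $n-1$, then the argument principle on the circles with radii in $(n-1,n)$ would make that integral at least $2\pi$. So $h_1'/h_1$ and $h_2'/h_2$ are holomorphic in the smaller disc. By the mean value inequality, $\Delta_{h_1}+\Delta_{h_2}\le1/n$ in the concentric disc of radius $n-2$. Integrating, we obtain
\[
\frac{u_1(z_n+z)}{u_1(z_n)}\to e^{i\xi z}\quad\text{and}\quad\frac{\omega(z_n+z)}{\omega(z_n)}\to e^{i(\xi+\xi')z}
\]
uniformly on compact sets. The quotient $r=u_2/u_1$ has $r'=\omega/u_1^2$, so $r'(z_n+z)/r'(z_n)\to e^{i(\xi'-\xi)z}$. Consequently
\[
\frac{u_1(z_n+z)}{u_1(z_n)}\Big(1,\ \frac{r(z_n+z)-r(z_n)}{r'(z_n)}\Big)^T\to e^{i\xi z}\Big(1,\ \int_0^ze^{i(\xi'-\xi)t}dt\Big)^T.
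\]
The left side is an invertible constant matrix times ${\bf u}(z_n+z)$, and the right side is an invertible constant matrix times ${\bf e}(z)$.
\end{proof}

The second lemma is the sewing step. It deals with one linear condition imposed on many overlapping windows of a sequence.

\begin{lemma}\label{sewing.lem}
Let ${\bf V}_0,\ldots,{\bf V}_d$ be $K\times2$ matrices and let $J=2d+2$. Suppose that ${\bf x}_0,\ldots,{\bf x}_{J+d}\in\C^2$ are not all zero and satisfy
\begin{equation}\label{window.eq}
\sum_{l=0}^d{\bf V}_l{\bf x}_{j+l}={\bf 0},\quad0\le j\le J.
\end{equation}
Then ${\bf V}_d$ has rank less than two, or $\sum_{l=0}^d{\bf V}_l\eta^l$ has rank less than two for some $\eta\in\C$.
\end{lemma}

\begin{proof}
Assume that ${\bf V}_d$ has a left inverse ${\bf L}$. Define a linear map $T$ on $(\C^2)^{d+1}$ by
\[
T({\bf y}_0,\ldots,{\bf y}_d)=\Big({\bf y}_1,\ldots,{\bf y}_d,\ -{\bf L}\sum_{l=0}^{d-1}{\bf V}_l{\bf y}_{l+1}\Big).
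\]
By \eqref{window.eq}, the windows $X_j=({\bf x}_j,\ldots,{\bf x}_{j+d})$ satisfy $X_j=T^jX_0$ for $0\le j\le J$. Their span is nonzero, and it is invariant under $T$ by the Cayley--Hamilton theorem. Hence it contains an eigenvector of $T$, which must have the form $({\bf y},\eta{\bf y},\ldots,\eta^d{\bf y})$ with ${\bf y}\ne{\bf 0}$. Every element of the span satisfies $\sum_l{\bf V}_l{\bf y}_l={\bf 0}$, so $\sum_l{\bf V}_l\eta^l{\bf y}={\bf 0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion.thm}]
Let $J=2d+2$. Consider a family ${\bf b}_1,\ldots,{\bf b}_K$ of $\C^2$-valued functions holomorphic near $0$. We call it \emph{compatible} if there is a $\C^2$-valued function ${\bf w}$, holomorphic near $0$ and with nonzero Taylor polynomial of order $J+d$, such that
\begin{equation}\label{compatible.eq}
\det\big({\bf b}_k(z),\ P(s_kD){\bf w}(z)\big)=O(z^{J+1}),\quad1\le k\le K.
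\end{equation}
This is a homogeneous linear system in the $2(J+d+1)$ coefficients of that Taylor polynomial. Its matrix depends linearly on the Taylor coefficients of the ${\bf b}_k$ up to order $J$. The family is compatible if and only if all minors of size $2(J+d+1)$ of this matrix, if there are any, vanish. Compatibility is preserved by the following operations:
\begin{itemize}
\item[(a)] multiplying each ${\bf b}_k$ by its own scalar holomorphic function;
\item[(b)] multiplying all ${\bf b}_k$ by one invertible constant matrix ${\bf A}$ (replace ${\bf w}$ by ${\bf A}{\bf w}$);
\item[(c)] taking limits that are uniform near $0$.
\end{itemize}

\emph{Step 1: The phase function of each scale.}
Put ${\bf u}^k=(u^k_1,u^k_2)^T=P(s_kD){\bf u}$. By \eqref{W.def}, \eqref{psiP.def} and \eqref{u.def},
\[
\big(W_{s_k}p(x),\ W_{s_k}q(x)\big)^T=s_k^\beta\,{\bf u}^k(x+is_k).
\]
Thus $u_1^k$ is not identically zero, and $\theta_k=u_2^k/u_1^k$ is meromorphic on $\C_+$. By \eqref{separable.eq}, it is real on the line $\im z=s_k$ away from its poles. Reflection in this line extends $\theta_k$ to a meromorphic function on $\C$ with
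\begin{equation}\label{reflection.eq}
\theta_k(z)=\overline{\theta_k(\bar z+2is_k)}.
\end{equation}

\emph{Step 2: Continuation of compatibility.}
For a point $z_0\in\C$ that is not a pole of any $\theta_k$, consider the family
\begin{equation}\label{family1.eq}
{\bf b}_k(z)=\big(1,\ \theta_k(z_0+z)\big)^T,\quad1\le k\le K.
\end{equation}
Suppose first that $z_0\in\C_+$ and $u_1(z_0)\ne0$. Then ${\bf w}={\bf u}(z_0+\cdot)$ makes all determinants in \eqref{compatible.eq} vanish identically, so the family is compatible. The minors that decide compatibility of \eqref{family1.eq} are polynomials in the derivatives of the $\theta_k$ at $z_0$. They are therefore meromorphic functions of $z_0\in\C$, and they vanish on an open set. Hence \eqref{family1.eq} is compatible for every $z_0\in\C$ that is not a pole.

Now take $z_0=\bar z_*$ with $z_*\in\C_+$. By \eqref{reflection.eq} and (a), the family
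\begin{equation}\label{family2.eq}
{\bf b}_k(z)=\overline{{\bf u}^k(z_*+2is_k+\bar z)},\quad1\le k\le K,
\end{equation}
is compatible for all $z_*\in\C_+$ outside a discrete set. By (c), it is compatible for all $z_*\in\C_+$.

\emph{Step 3: Passage to the limit.}
Let $\xi'$, $z_n$, ${\bf A}_n$ and ${\bf e}$ be as in Lemma \ref{limit.lem}. Take $z_*=z_n$ in \eqref{family2.eq}, multiply by $\overline{{\bf A}_n}$, and let $n\to\infty$. By (b) and (c), the family
\[
{\bf b}_k(z)=\overline{(P(s_kD){\bf e})(2is_k+\bar z)},\quad1\le k\le K,
\]
is compatible. Let ${\bf w}=(w_1,w_2)^T$ be a corresponding solution of \eqref{compatible.eq}.

For real $\tau$, set $b_{k,\tau}(z)=\gamma_k(\tau)e^{-i\tau z}$. By \eqref{e.def}, ${\bf b}_k=(b_{k,\xi},b_{k,\xi'})^T$ if $\xi\ne\xi'$, and ${\bf b}_k=(b_{k,\xi},\partial_\xi b_{k,\xi})^T$ if $\xi=\xi'$. For every holomorphic function $w$, the definition \eqref{v.def} gives
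\[
b_{k,\tau}\,P(s_kD)w=v_k(\tau,D)\big(e^{-i\tau z}w\big).
\]
Differentiating in $\tau$, we also have
\[
(\partial_\tau b_{k,\tau})\,P(s_kD)w=(\partial_\tau v_k)(\tau,D)\big(e^{-i\tau z}w\big)-v_k(\tau,D)\big(ize^{-i\tau z}w\big).
\]
Hence \eqref{compatible.eq} becomes
\begin{equation}\label{constant.eq}
{\bf V}(D){\pmb\phi}=O(z^{J+1}),
\end{equation}
where ${\bf V}(\eta)=\sum_{l=0}^d{\bf V}_l\eta^l$ is the matrix \eqref{V.def} and
\[
{\pmb\phi}=\begin{cases}\big(e^{-i\xi z}w_2,\ -e^{-i\xi'z}w_1\big)^T&\text{if}\ \xi\ne\xi',\\
e^{-i\xi z}\big(w_2+izw_1,\ -w_1\big)^T&\text{if}\ \xi=\xi'.\end{cases}
\]

\emph{Step 4: Sewing.}
The function ${\pmb\phi}$ is obtained from ${\bf w}$ through multiplication by an invertible holomorphic matrix. So the vectors ${\bf x}_j=D^j{\pmb\phi}(0)$, $0\le j\le J+d$, are not all zero. By \eqref{constant.eq}, they satisfy \eqref{window.eq}. The $k$-th row of ${\bf V}_d$ is the $k$-th row of ${\bf V}(\infty)$ multiplied by $s_k^d$ and by the leading coefficient of $P$, so these two matrices have the same rank. Lemma \ref{sewing.lem} now shows that $(\xi,\xi',\eta)$ is degenerate for some $\eta\in\C\cup\{\infty\}$. Thus $\xi\in E(P,S)$. The last assertion of the theorem follows from Proposition \ref{separable.pr}.
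\end{proof}

\section{Proof of Theorem \ref{explicit.thm}}

Let $K=4d+2$. By Theorem \ref{criterion.thm}, it is enough to show that the columns of \eqref{V.def} are always linearly independent. Fix $\eta$. For real $s$ and $\xi$, let
\[
N_\xi(s)=P(s(\xi+\eta))\overline{P(s\xi)},
\]
where the first factor is omitted if $\eta=\infty$. This is a polynomial in $s$ of degree at most $2d$ with $N_\xi(0)\ne0$, and $v_k(\xi,\eta)=e^{-2s_k\xi}N_\xi(s_k)$. Suppose that ${\bf V}(\eta)(\alpha,\alpha')^T={\bf 0}$.

\emph{Case 1: $\xi\ne\xi'$.}
The function $\alpha N_\xi(s)+\alpha'N_{\xi'}(s)e^{2s(\xi-\xi')}$ has $4d+2$ real zeros. Its real and imaginary parts have the form $A(s)+B(s)e^{2s(\xi-\xi')}$, with real polynomials $A,B$ of degree at most $2d$. Differentiating $2d+1$ times removes $A$ and replaces $B$ by a polynomial of the same degree, which has $2d+1$ zeros by Rolle's theorem. Hence $B=0$, and then $A=0$. It follows that $\alpha=\alpha'=0$.

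\emph{Case 2: $\xi=\xi'$.}
The polynomial $\alpha N_\xi(s)+\alpha'\big(\partial_\xi N_\xi(s)-2sN_\xi(s)\big)$ has degree at most $2d+1$ and has $4d+2$ zeros, so it vanishes. Its constant term is $\alpha N_\xi(0)$, whence $\alpha=0$. Its coefficient of $s$ is then $\alpha'N_\xi(0)(\kappa+\bar\kappa-2)$ if $\eta\in\C$, and $\alpha'N_\xi(0)(\bar\kappa-2)$ if $\eta=\infty$. By \eqref{kappa.cond}, $\alpha'=0$. \qed

\section{Proof of Theorem \ref{almostall.thm}}

Let $K\in\{3,4\}$. Let $\Omega\subset{\mathcal P}_d$ consist of the polynomials of degree $d$ with the following properties: the roots are simple and nonreal, they have distinct imaginary parts, no two of them have ratio $s_2/s_1$, and \eqref{kappa.cond} holds. The complement of $\Omega$ has measure zero. Fix $P\in\Omega$ and a degenerate triple $(\xi,\xi',\eta)$, and write $\zeta=\xi+\eta$ and $\zeta'=\xi'+\eta$.

\emph{Step 1: Local equations for degeneracy.}
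We claim that no entry of ${\bf v}(\xi,\eta)$ or ${\bf v}(\xi',\eta)$ vanishes. This is clear if $\eta=\infty$, since $P$ has no real root. Let $\eta\in\C$. Both vectors are nonzero, since their first two entries cannot vanish together. If $\xi\ne\xi'$, the vectors are proportional, so a vanishing entry would give two distinct roots $s_k\zeta$ and $s_k\zeta'$ with the same imaginary part. If $\xi=\xi'$, then $\partial_\xi{\bf v}$ is a multiple of ${\bf v}$, so a vanishing entry would give a double root. This proves the claim.

We split the set of all triples into six strata, according to whether $\xi\ne\xi'$ or $\xi=\xi'$, and whether $\eta=0$, $\eta=\infty$ or $\eta\in\C\setminus\{0\}$. For nearby polynomials and nearby triples in the same stratum, degeneracy is equivalent to $\ell_1=\cdots=\ell_K$, where
\[
\ell_k=\log\frac{v_k(\xi,\eta)}{v_k(\xi',\eta)}\ \ \text{if}\ \xi\ne\xi',\qquad
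\ell_k=\frac{\partial_\xi v_k(\xi,\eta)}{v_k(\xi,\eta)}\ \ \text{if}\ \xi=\xi'.
\]
Here the same local branch of the logarithm is used for all $k$. These functions are smooth, and they extend smoothly across $\xi=0$ and $\xi'=0$.

\emph{Step 2: Rank of the equations.}
Regard $(\ell_1,\ldots,\ell_K)$ as a map into $\C^K$ modulo constant vectors. We show that its differential with respect to $P$ has real rank $2(K-1)$ if $\eta\ne0$, and at least $K-1$ if $\eta=0$.

Replace $P$ by $P+tH$ with $t\in\R$ and $H\in{\mathcal P}_d$, and put $h=H/P$. The derivative of $\ell_k$ at $t=0$ is
\[
\dot\ell_k=\begin{cases}h(s_k\zeta)-h(s_k\zeta')+\overline{h(s_k\xi)}-\overline{h(s_k\xi')}&\text{if}\ \xi\ne\xi',\\
s_kh'(s_k\zeta)+s_k\overline{h'(s_k\xi)}&\text{if}\ \xi=\xi'.\end{cases}
\]
Here and below, terms containing $\zeta$ or $\zeta'$ are omitted if $\eta=\infty$. The rank equals $2(K-1)-\dim_\R{\mathcal C}$, where
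\[
{\mathcal C}=\Big\{{\bf c}\in\C^K:\ \sum_kc_k=0\ \text{and}\ \re\sum_kc_k\dot\ell_k=0\ \text{for all}\ H\in{\mathcal P}_d\Big\}.
\]
Since $d\ge15$, we can prescribe arbitrary complex values of $h$ at $16$ points, or of $h'$ at $8$ points, away from the roots of $P$. Suppose that ${\bf c}\in{\mathcal C}$ is nonzero, and let $s$ be the largest scale $s_k$ with $c_k\ne0$. It suffices to prove that $\eta=0$ and $\re{\bf c}={\bf 0}$.

\emph{Case 1: $\xi\ne\xi'$.}
By symmetry we may assume $\xi<\xi'$. The condition ${\bf c}\in{\mathcal C}$ gives the identity of measures
\begin{equation}\label{measure1.eq}
\sum_kc_k(\delta_{s_k\zeta}-\delta_{s_k\zeta'})+\sum_k\bar c_k(\delta_{s_k\xi}-\delta_{s_k\xi'})=0.
\end{equation}
The second sum is supported in $[0,\infty)$, and its rightmost atom is at $s\xi'>0$. So the first sum has an atom on the positive axis. This forces $\eta$ to be real and $\zeta'>0$. As $\zeta<\zeta'$, the rightmost atom of the first sum is at $s\zeta'$. Hence $\zeta'=\xi'$, that is, $\eta=0$. Now \eqref{measure1.eq} reads $\sum_k(\re c_k)(\delta_{s_k\xi}-\delta_{s_k\xi'})=0$. Looking at the rightmost atom again, we get $\re{\bf c}={\bf 0}$.

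\emph{Case 2: $\xi=\xi'$.}
In this case the identity is
\[
\sum_kc_ks_k\delta_{s_k\zeta}+\sum_k\bar c_ks_k\delta_{s_k\xi}=0.
\]
If $\xi>0$, the same comparison of atoms gives $\eta=0$ and $\re{\bf c}={\bf 0}$. If $\xi=0$, the identity forces $\eta\in\{0,\infty\}$. Then $\ell_k=s_k(\kappa+\bar\kappa-2)$ or $\ell_k=s_k(\bar\kappa-2)$, respectively. By \eqref{kappa.cond} these numbers are distinct, which contradicts the degeneracy of the triple.

\emph{Step 3: Counting dimensions.}
Let $m=\dim_\R{\mathcal P}_d$. The strata with $\eta=0$ have dimension at most $2$, and the others have dimension at most $4$. Let $Z$ be the set of all $(P,\xi,\xi',\eta)$ with $P\in\Omega$ and $(\xi,\xi',\eta)$ degenerate. By Step 2 and the implicit function theorem, $Z$ is covered by countably many smooth manifolds of dimension at most
\[
m+\max\{2-(K-1),\ 4-2(K-1)\}.
\]
For $K=4$ this number is $m-1$. So the projection of $Z$ to ${\mathcal P}_d$ has measure zero, and (i) follows with Theorem \ref{criterion.thm}.

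For $K=3$ the number is $m$. So the image of $Z$ under the projection onto $(P,\xi)\in{\mathcal P}_d\times\R$ has measure zero. By Fubini's theorem, $E(P,S)$ has measure zero for almost every $P$. Finally, fixing $\xi=0$ lowers the dimension of each stratum by one and does not affect the rank in Step 2. Hence the polynomials with $0\in E(P,S)$ form a set of measure zero. This proves (ii). \qed

\section{Proof of Theorem \ref{generic.thm}}

Fix a countable dense set in $H^2$. For $e$ in this set and $n\ge1$, let ${\mathcal B}_{e,n}$ be the set of all $\psi\in H^2$ for which there are $f,g\in H^2$ with
\begin{equation}\label{bad.eq}
\|f\|_2,\|g\|_2\le1,\qquad|W_s^\psi f|=|W_s^\psi g|\ \ \text{for all}\ s\in S,\qquad|\langle f,e\rangle|-|\langle g,e\rangle|\ge\frac1n.
\end{equation}
Two signals differ by a unimodular factor if and only if $|\langle f,e\rangle|=|\langle g,e\rangle|$ for all such $e$. So $\psi$ fails to do phase retrieval from $S$ exactly when it lies in some ${\mathcal B}_{e,n}$.

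Each ${\mathcal B}_{e,n}$ is closed in $H^2$. Indeed, let $\psi_m\to\psi$, and let $f_m,g_m$ satisfy \eqref{bad.eq} for $\psi_m$. Along a subsequence, $f_m$ and $g_m$ converge weakly to some $f$ and $g$. By \eqref{W.def}, $W_s^{\psi_m}f_m(x)\to W_s^\psi f(x)$ for all $s$ and $x$, and similarly for $g_m$. So $f,g$ satisfy \eqref{bad.eq} for $\psi$.

Hence the wavelets doing phase retrieval from $S$ form a $G_\delta$ set in every wavelet space. By Baire's theorem, it remains to show that the complement of each ${\mathcal B}_{e,n}$ is dense in that space.

(i) The map $P\mapsto\psi_P$ is continuous on each finite-dimensional space ${\mathcal P}_d$. By Theorem \ref{almostall.thm}(i), every wavelet of the form \eqref{psiP.def} is therefore a limit of wavelets doing phase retrieval from $S$. The wavelets \eqref{psiP.def} are dense, so the conclusion follows.

(ii) Fix $e$ and $n$. By Theorem \ref{almostall.thm}(ii), the wavelets $\psi_P$ for which $E(P,S)$ is a null subset of $(0,\infty)$ are dense in ${\mathcal A}$. It suffices to approximate one such $\psi_P$ by wavelets outside ${\mathcal B}_{e,n}$.

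The union of the sets $a^jE(P,S)$, $j\in\Z$, has measure zero. So there are open sets $O_m\subset(0,\infty)$ with
\[
E(P,S)\subset O_m,\qquad aO_m=O_m,\qquad|O_m\cap[1,a]|<1/m.
\]
Let $\Pi_m$ be the orthogonal projection on $H^2$ that sets the Fourier transform to zero on $O_m$. Then $\Pi_me\to e$ in $H^2$, and $\psi_m:=\Pi_m\psi_P\to\psi_P$ in ${\mathcal A}$. The dilation invariance of $O_m$ gives
\[
W_s^{\psi_m}f=W_s^{\psi_P}\Pi_mf,\quad s\in S.
\]
Suppose that $f,g$ satisfy \eqref{bad.eq} for $\psi_m$. Then $p=\Pi_m(f+g)/2$ and $q=\Pi_m(f-g)/(2i)$ satisfy \eqref{separable.eq} for $\psi_P$. Since $O_m$ is open, the support of $\hat p$ is disjoint from $O_m$, and hence from $E(P,S)$. By Theorem \ref{criterion.thm}, $p$ and $q$ are linearly dependent over $\R$. As in the proof of Proposition \ref{separable.pr}, this means that $\Pi_mg=c\,\Pi_mf$ with $|c|=1$. Therefore
\[
\frac1n\le|\langle f,e\rangle|-|\langle g,e\rangle|\le2\|e-\Pi_me\|_2,
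\]
which is impossible for large $m$. So $\psi_m\notin{\mathcal B}_{e,n}$ for all large $m$. \qed

\section{Proof of Corollary \ref{stable.cor}}

For $\psi\in{\mathcal S}_\beta$ we have $|\hat\psi(\xi)|\le C(\psi)\min\{\xi^\beta,\xi^{-1}\}$, where $C(\psi)$ is a continuous seminorm. Hence $\sum_j|\hat\psi(a^j\xi)|^2$ is a continuous function of $(\psi,\xi)\in{\mathcal S}_\beta\times[1,a]$. The wavelets for which it is positive on $[1,a]$ form an open set. This set is dense, since it contains $\psi_P$ for every $P\ne0$. By Plancherel's theorem, its elements satisfy (i). Intersecting it with the countably many dense $G_\delta$ sets given by Theorem \ref{generic.thm}(i), we obtain a dense $G_\delta$ set on which (i) and (ii) hold.

Property (iii) follows from these by a standard weak compactness argument, cf. \cite{AG17}. Denote the Hilbert norm in (i) by $\|\cdot\|_\psi$. The hypothesis of (iii) gives $\|f_n\|_\psi\to\|f\|_\psi$. So every subsequence of $(f_n)$ has a further subsequence converging weakly to some $g\in H^2$. Along it, $W_{a^j}f_n\to W_{a^j}g$ pointwise, whence $|W_{a^j}g|=|W_{a^j}f|$ for every $j$. By (ii), $g=cf$ with $|c|=1$. Then $\|f_n\|_\psi\to\|g\|_\psi$, so the subsequence converges to $cf$ in norm. This proves (iii). \qed

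\end{document}
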